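# Potential theory on the hypercube without lumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous and Gayrard showed, with explicit error terms, that simple random walk on $\{-1,+1\}^N$ enters a sparse set $A$ at an almost uniform point, after an almost exponential time of mean close to $2^N/|A|$. We give a short proof of these estimates. It uses one explicit function of the Hamming distance, optional stopping, and the spectral gap. The original assumptions of compatibility with a lumping and of minimal distance are not needed. One subsidiary claim of the original paper, a lower bound on the mean hitting time conditioned on the hitting point, is false as stated. We give a counterexample and prove a corrected bound.

## 1. Introduction

### 1.1. Motivation

Let $(X_t)_{t\in\mathbb N}$ be simple random walk on $\mathcal S_N=\{-1,+1\}^N$, which flips one uniformly chosen coordinate at each step. We write $P$ for its transition operator and $\operatorname{Dist}$ for the Hamming distance. For a non-empty set $A\subset\mathcal S_N$ and a starting point $\sigma\notin A$, the hitting time and the harmonic measure are

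$$
\tau=\inf\{t\ge 0: X_t\in A\},\qquad H_A(\sigma,\eta)=\mathbb P_\sigma(X_\tau=\eta),\quad \eta\in A .
$$

With spin glass dynamics in view, Ben Arous and Gayrard [BG] estimated the joint law of $\tau$ and $X_\tau$. They require $A$ to be *compatible* with a partition of $\{1,\dots,N\}$ into $d\le\alpha_0N/\log N$ classes, meaning that any two points of $A$ are equal or opposite on each class. The walk then projects onto a $d$-dimensional lumped chain. They analyze this chain by the Dirichlet principle, by counting paths, and by decomposing trajectories at their visits to the origin.

We know of no other proof of their estimates. Sets of one or two points had been treated by Matthews [M]. Exponential limit laws were obtained without lumping by Ben Arous and Černý [BC] and by Černý and Gayrard [CG]. The latter work reaches sets much larger than ours, and measures sparseness by a function closely related to the kernel $g$ below. For general reversible chains started from equilibrium, exponential approximations of $\tau$ are given in [AB] and [BHT]. The feature of [BG] that concerns us is its explicit *relative* error for each hitting point, from a given starting point.

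**The potential kernel.** We work with a solution $g$ of $(I-P)g(\cdot,a)=\mathbf 1_a-2^{-N}$. Optional stopping gives a linear system for the harmonic measure, with matrix $(g(\eta,a))_{\eta,a\in A}$. This idea is classical. Up to a constant, $g$ is the fundamental matrix of [KS], and it is the finite analogue of the potential kernel of [Sp]. The system appears in [CBM, Section II D]. On Hamming graphs, Xin, Zhao, Yao and Cui [XZYC] use the resolvent to compute the Laplace transform of $\tau$ when all points of $A$ have the same list of distances to $A$. The integral in (2.1) appears there in another variable.

Our observation is that the system need not be solved. The sparseness condition of [BG] makes its matrix diagonally dominant, and a non-negative solution with an almost constant right-hand side is then almost constant. This single fact yields the harmonic measure, the Laplace transform and the conditional means.

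### 1.2. Statement of the results

Statements of [BG] are quoted from its arXiv version. We first recall how sparseness is measured there. Fix any partition $\Lambda_1,\dots,\Lambda_d$ of $\{1,\dots,N\}$. Let $\nu_j$ count the integer vectors $(j_1,\dots,j_d)$ with $0\le j_i\le|\Lambda_i|$ and sum $j$. For $1\le n\le N$, the function $F=F_{N,d}$ of [BG, Definition 3.3] is

$$
F(n)=\kappa(n)\frac{n!}{N^n}+\kappa^2(n+2)\frac{(n+2)!}{N^{n+2}}\sum_{p=0}^{\lceil n/2\rceil}\frac{N^p}{p!}\,\nu_{n+2-2p}. \tag{1.1}
$$

The factor $\kappa(n)\ge1$ is bounded by a numerical constant for fixed $n$, and by $N$ otherwise. Outside the Appendix we use only that $\kappa,\nu_1,\nu_2\ge1$. The sparseness of $A$ is measured by

$$
\mathcal U(A)=\max_{\eta\in A}\sum_{a\in A\setminus\eta}F(\operatorname{Dist}(\eta,a)). \tag{1.2}
$$

Throughout, **$A$ is an arbitrary non-empty set**, $\sigma\notin A$, $\eta\in A$, and $\rho\ge0$ is an integer. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. We assume that $N$ exceeds an absolute constant. In Theorems 1.1 and 1.2 the finitely many remaining cases are covered by enlarging the constants.

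**The harmonic measure.** The first result contains Theorem 1.4 of [BG].

**Theorem 1.1.** *If $\operatorname{Dist}(\sigma,A)>\rho$, then*

$$
\bigl|\,|A|\,H_A(\sigma,\eta)-1\bigr|\le 6\vartheta,\qquad \vartheta=\max\{\mathcal U(A),\,|A|F(\rho+1)\}. \tag{1.3}
$$

**Mean times.** Set

$$
K=\frac{2^N}{|A|}\Bigl(1+\frac1N\Bigr),\qquad \delta=\max\{\mathcal U(A\cup\sigma),\,N^{-2}\}.
$$

**Theorem 1.2.** *If $\mathcal U(A\cup\sigma)\le 1/4$, then*

$$
1-C\delta\le \mathbb E_\sigma\tau/K\le 1+C\delta \tag{1.4}
$$

*and*

$$
1-C\delta-2|A|F(\operatorname{Dist}(\sigma,\eta))\le \mathbb E_\sigma(\tau\mid X_\tau=\eta)/K\le 1+C\delta. \tag{1.5}
$$

**Remark.** Theorem 1.6 of [BG] asserts the lower bound in (1.5) without the term $2|A|F(\operatorname{Dist}(\sigma,\eta))$. The Appendix shows that this assertion fails, even for compatible sets. The other three inequalities of that theorem are contained in Theorem 1.2.

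**Laplace transforms.** The main result contains Theorem 1.7 of [BG].

**Theorem 1.3.** *Let $0<\epsilon\le1$ and assume that $\mathcal U(A\cup\sigma)\le\epsilon/4$. If $\operatorname{Dist}(\sigma,\eta)>\rho$, then for all $-\infty<s\le1-\epsilon$,*

$$
\left|\mathbb E_\sigma\Bigl(e^{s\tau/\mathbb E_\sigma\tau}\,\mathbf 1_{\{X_\tau=\eta\}}\Bigr)-\frac1{|A|}\frac1{1-s}\right|\le\frac{C\delta}{\epsilon^3|A|}+2F(\rho+1). \tag{1.6}
$$

In [BG] the term $N^{-2}$ in $\delta$ is weakened to $N^{-1}$ unless the points of $A\cup\sigma$ are at mutual distances greater than 3. No such distinction is needed here.

**Corollary 1.4.** *Let $0<\epsilon\le 1$. If $|A|\le\epsilon N/4$, the left-hand side of (1.6) is at most $C\epsilon^{-3}/N$ for all $\sigma\notin A$ and $s\le1-\epsilon$.*

This contains Corollaries 1.5 and 1.8 of [BG], where $2^{|A|}\le\alpha_0N/\log N$.

Section 2 collects the properties of the potential kernel. Section 3 proves Theorem 1.1 and (1.4), Section 4 proves Theorem 1.3 and its corollary, and Section 5 proves (1.5). No result of [BG] is used.

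## 2. The potential kernel: key estimates

For $0\le j<N$ and $0\le n\le N$ define

$$
r_j=N\int_0^{1/2}y^j(1-y)^{N-1-j}\,dy,\qquad g(n)=\sum_{j=n}^{N-1}r_j, \tag{2.1}
$$

so that $g(N)=0$. We write $g(x,a)=g(\operatorname{Dist}(x,a))$, $g_0=g(0)$ and $\bar g=2^{-N}\sum_xg(x,a)$. The last quantity does not depend on $a$.

**Lemma 2.1.**

*(i) $(I-P)g(\cdot,a)=\mathbf 1_a-2^{-N}$ for all $a\in\mathcal S_N$.*

*(ii) The function $g$ is decreasing, $0\le g(n)\le N/\binom Nn$, and $\bar g\le N^22^{-N}$.*

*(iii) For each fixed $n\ge1$, $g(n)\le(1+o(1))\,n!/N^n$. Moreover $1\le g_0=1+\frac1N+O(N^{-2})$.*

**Proof.** At distance $n$ from $a$, the function $(P-I)g(\cdot,a)$ equals

$$
\frac nN\,r_{n-1}-\frac{N-n}N\,r_n=\int_0^{1/2}\frac{d}{dy}\bigl[y^n(1-y)^{N-n}\bigr]dy=2^{-N}-\mathbf 1_{\{n=0\}},
$$

where a term with coefficient zero is omitted. This is (i).

Since $y\le1-y$ in (2.1), the sequence $r_j$ decreases. Extending the integral to $[0,1]$ gives $r_j\le1/\binom{N-1}j$. Hence $g(n)\le(N-n)r_n\le N/\binom Nn$ for $n<N$, and (ii) follows.

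The first claim of (iii) follows by applying these bounds to $g(n)=r_n+r_{n+1}+g(n+2)$. The display above, at $n=0$ and $n=1$, gives $r_0=1-2^{-N}$ and $(N-1)r_1=r_0-N2^{-N}$. Since $g_0=r_0+r_1+g(2)$, the second claim follows. ♢

Our own measure of sparseness is obtained by using $g$ in place of $F$:

$$
w(x)=\sum_{a\in A\setminus x}g(x,a),\qquad W=\max_{x\in A\cup\sigma}w(x),\qquad \Delta=W+N^{-2}. \tag{2.2}
$$

The next lemma serves only to translate between the two.

**Lemma 2.2.** *We have $g(n)\le2F(n)$ for $1\le n\le N$, and hence $\Delta\le3\delta$. If $\mathcal U(A\cup\sigma)\le\epsilon/4$ with $0<\epsilon\le1$, then*

$$
W\le\epsilon/2\qquad\text{and}\qquad|A|\le N^{-4}2^{N/2}. \tag{2.3}
$$

**Proof.** Let $\ell=\lfloor n/2\rfloor+2$. Keeping only the term $p=\lceil n/2\rceil$ in (1.1) gives

$$
F(n)\ge\binom{n+2}{\ell}\frac{\ell!}{N^\ell}\ge\binom{2\ell-2}{\ell}\frac{\ell!}{N^\ell}\ge\frac{\ell!}{16\ell}\Bigl(\frac4N\Bigr)^\ell. \tag{2.4}
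$$

If $n\ge5$, then $n\ge\ell+1$. Since also $N-\ell\ge N/3$, Lemma 2.1(ii) gives

$$
g(n)\le g(\ell+1)\le\frac{(\ell+1)!}{(N-1)\cdots(N-\ell)}\le(\ell+1)!\Bigl(\frac3N\Bigr)^\ell .
$$

Thus $g(n)/F(n)\le16\ell(\ell+1)(3/4)^\ell$, which is at most 1 once $n$ exceeds an absolute constant. For the finitely many other $n$, use Lemma 2.1(iii) and $F(n)\ge n!/N^n$. This proves $g\le 2F$, and therefore $W\le2\,\mathcal U(A\cup\sigma)$.

Finally, $(N/4)^\ell/\ell!\le e^{N/4}$, so (2.4) gives $F\ge e^{-N/4}/(16N)$. The condition $\mathcal U(A\cup\sigma)\le1/4$ then forces $|A|\le4Ne^{N/4}$. This suffices because $e^{1/4}<\sqrt2$. ♢

We now come to the lemma on which the proofs rest. For $h:A\to[0,\infty)$, let $\bar h$ be the average of $h$ over $A$, and let

$$
Gh(a)=\sum_{\eta\in A}h(\eta)\,g(\eta,a),\qquad a\in A,
$$

be its potential. We write $\operatorname{osc}Gh=\max_AGh-\min_AGh$. Note that

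$$
\sum_{a\in A}Gh(a)=\sum_{\eta\in A}h(\eta)\bigl(g_0+w(\eta)\bigr). \tag{2.5}
$$

**Lemma 2.3.** *Let $h\ge0$ and $D=W\bar h+\operatorname{osc}Gh$. Then, for all $a\in A$,*

$$
-(1+W)D\le h(a)-\bar h\le D .
$$

**Proof.** By (2.5), the average of $Gh$ lies between $g_0\bar h$ and $(g_0+W)\bar h$. Therefore

$$
g_0\bar h-\operatorname{osc}Gh\le Gh(a)\le g_0\bar h+D.
$$

Separating the diagonal term gives $g_0h(a)\le Gh(a)\le g_0h(a)+W\max h$. As $g_0\ge1$, we obtain first $h\le\bar h+D$, and then

$$
g_0\bigl(h(a)-\bar h\bigr)\ge-\operatorname{osc}Gh-W(\bar h+D)=-(1+W)D. \qquad ♢
$$

## 3. The harmonic measure and the mean time

Let $a\in A$. By Lemma 2.1(i), $g(X_{t\wedge\tau},a)-2^{-N}(t\wedge\tau)$ is a martingale. Letting $t\to\infty$, we get for all $x\notin A$

$$
\sum_{\eta\in A}H_A(x,\eta)\,g(\eta,a)=g(x,a)+2^{-N}\,\mathbb E_x\tau. \tag{3.1}
$$

**Proof of Theorem 1.1.** Take $h=H_A(\sigma,\cdot)$, so that $\bar h=1/|A|$. The last term of (3.1) does not depend on $a$. Hence $\operatorname{osc}Gh\le g(\rho+1)\le2\vartheta/|A|$. Also $W\le2\vartheta$, since $w\le2\,\mathcal U(A)$ on $A$ and $w(\sigma)\le|A|g(\rho+1)$. Lemma 2.3 gives

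$$
-4\vartheta(1+2\vartheta)\le|A|\,H_A(\sigma,\eta)-1\le4\vartheta .
$$

This proves (1.3), whose lower bound is trivial when $\vartheta>1/4$. ♢

**Proof of (1.4).** Set $m=\mathbb E_\sigma\tau$ and $M=\max_x\mathbb E_x\tau$. Summing (3.1) over $a$ and using (2.5),

$$
|A|2^{-N}\,\mathbb E_x\tau=g_0+\mathbb E_x\,w(X_\tau)-w(x),\qquad x\notin A.
$$

Consequently

$$
g_0-W\le|A|2^{-N}m\le|A|2^{-N}M\le g_0+W. \tag{3.2}
$$

By Lemma 2.1(iii), $m=K(1+O(\Delta))$, and $\Delta\le3\delta$. ♢

## 4. Laplace transforms

### 4.1. The main estimate

For real $u$ let

$$
h_u(\eta)=\mathbb E_\sigma\bigl(e^{u\tau}\mathbf 1_{\{X_\tau=\eta\}}\bigr),\qquad L_u=\mathbb E_\sigma e^{u\tau}=\sum_{\eta\in A}h_u(\eta).
$$

Theorem 1.3 and its corollary will follow from the next statement, in which $F$ does not appear.

**Proposition 4.1.** *Assume (2.3) for some $0<\epsilon\le1$. Then, for all $s\le1-\epsilon$,*

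$$
-C\epsilon^{-3}\Delta\le|A|\,h_{s/m}(\eta)-\frac1{1-s}\le C\epsilon^{-3}\Delta+|A|\,g(\sigma,\eta). \tag{4.1}
$$

We need two lemmata. The first is the discrete form of Khas'minskii's lemma [Kh].

**Lemma 4.2.** *If $0\le uM<1$, then $L_u\le(1-uM)^{-1}$.*

**Proof.** For an integer $T\ge0$ we have

$$
e^{uT}=1+(1-e^{-u})\sum_{0\le t<T}e^{u(T-t)}.
$$

Take $T=\tau\wedge n$, apply the Markov property at time $t$, and use $1-e^{-u}\le u$. The finite quantity $B_n=\max_x\mathbb E_xe^{u(\tau\wedge n)}$ then satisfies $B_n\le1+uMB_n$. Solve for $B_n$ and let $n\to\infty$. ♢

The second lemma extends (3.1) to small $u\ne0$.

**Lemma 4.3.** *Let $0<|u|\le1/(2N)$ and $L_u<\infty$. There is a number $c_u=2^{-N}\bigl(u^{-1}+O(N^2)\bigr)$ such that, for all $a\in A$,*

$$
\bigl|Gh_u(a)-g(\sigma,a)-c_u(L_u-1)\bigr|\le N^2|u|\,(1+L_u). \tag{4.2}
$$

**Proof.** Let $\lambda=1-e^{-u}$, so that $|\lambda|\le2|u|\le1/N$ and $\lambda^{-1}=u^{-1}+O(1)$. Set $c_u=2^{-N}/\lambda+\bar g$. This has the stated form by Lemma 2.1(ii).

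The functions $x\mapsto\prod_{i\in S}x_i$, for $S\subset\{1,\dots,N\}$, form an orthogonal eigenbasis of $I-P$, with eigenvalues $2|S|/N$. On functions of sum zero we therefore have $\|(I-P)^{-1}\|\le N/2$ and $\|(I-P-\lambda)^{-1}\|\le N$, in the $\ell^2$ norm of counting measure. By Lemma 2.1(i), $\|g(\cdot,a)-\bar g\|_2\le N/2$. Hence

$$
q=\lambda(I-P-\lambda)^{-1}\bigl(g(\cdot,a)-\bar g\bigr)
$$

satisfies $\|q\|_\infty\le\|q\|_2\le N^2|u|$.

For $f=g(\cdot,a)+q-c_u$ we compute

$$
(I-P-\lambda)f=\bigl[\mathbf 1_a-2^{-N}-\lambda g(\cdot,a)\bigr]+\lambda\bigl[g(\cdot,a)-\bar g\bigr]+\lambda c_u=\mathbf 1_a .
$$

Thus $e^uPf=f$ outside $A$, and $e^{u(t\wedge\tau)}f(X_{t\wedge\tau})$ is a martingale. It is dominated by the integrable variable $\|f\|_\infty(1+e^{u\tau})$. It follows that $\sum_\eta h_u(\eta)f(\eta)=f(\sigma)$. Together with the bound on $q$, this gives (4.2). ♢

**Proof of Proposition 4.1.** Put $u=s/m$ and $u_0=2^{-N/2}$. By (2.3) and (3.2),

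$$
|A|\,N^2u_0\le N^{-2},\qquad u_0m\ge N^4/2. \tag{4.3}
$$

In particular $u\le u_0$. If $s>0$, then (3.2) also gives

$$
uM\le(1-\epsilon)\frac{g_0+W}{g_0-W}\le(1-\epsilon)\frac{2+\epsilon}{2-\epsilon}\le1-\frac{\epsilon^2}2 .
$$

By Lemma 4.2, $L_u\le2\epsilon^{-2}$. This bound is trivial for $s\le0$.

We shall compare $h_u$ with $h_{-u_0}$, which accounts for the paths that find $A$ early.

*Step 1: early hits.* Since $L_{-u_0}\le1$ and $c_{-u_0}=O(N^2u_0)$, Lemma 4.3 yields

$$
h_{-u_0}(a)\le Gh_{-u_0}(a)\le g(\sigma,a)+O(N^2u_0).
$$

By (4.3),

$$
|A|\,h_{-u_0}(\eta)\le|A|\,g(\sigma,\eta)+O(N^{-2}),\qquad L_{-u_0}\le W+O(N^{-2}). \tag{4.4}
$$

If $u<-u_0$, then $0\le h_u\le h_{-u_0}$ and $0<1/(1-s)\le2N^{-4}$, so (4.1) already follows. From now on $|u|\le u_0$.

*Step 2: the total mass.* We claim that

$$
L_u=\frac1{1-s}+O(\epsilon^{-3}\Delta). \tag{4.5}
$$

This is clear for $s=0$. Otherwise, sum (4.2) over $a$ and use (2.5) and (4.3) to get

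$$
|A|2^{-N}m\cdot\frac{L_u-1}s=g_0L_u+O(\epsilon^{-2}\Delta).
$$

By (3.2), the factor $|A|2^{-N}m$ is at least $1/2$ and lies within $W$ of $g_0$. Hence

$$
\frac{L_u-1}s-L_u=O(\epsilon^{-2}\Delta).
$$

Multiplying by $s/(1-s)$, whose modulus is at most $1/\epsilon$, gives (4.5).

*Step 3: late hits.* The function $h_u-h_{-u_0}$ is non-negative. We compute its potential from (4.2), using (3.1) for $h_u$ if $u=0$. The term $g(\sigma,a)$ cancels, and the terms containing $c_u$ and $c_{-u_0}$ do not depend on $a$. By (4.3),

$$
|A|\operatorname{osc}G(h_u-h_{-u_0})=O(\epsilon^{-2}N^{-2}). \tag{4.6}
$$

Lemma 2.3 now gives

$$
|A|\,h_u(\eta)=|A|\,h_{-u_0}(\eta)+L_u-L_{-u_0}+O(\epsilon^{-2}\Delta).
$$

Inserting (4.4) and (4.5) proves (4.1). ♢

### 4.2. Back to the function $F$

**Proof of Theorem 1.3.** By Lemma 2.2, condition (2.3) holds, $\Delta\le3\delta$, and $g(\sigma,\eta)\le g(\rho+1)\le2F(\rho+1)$. Apply Proposition 4.1. ♢

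**Proof of Corollary 1.4.** By Lemma 2.1, $g(n)\le2/N$ for all $n\ge1$. Thus $W\le2|A|/N\le\epsilon/2$, and Proposition 4.1 gives the claim. ♢

**Remark.** Proposition 4.1 also contains the finer Theorem 7.1 of [BG]. There $A\cup\sigma$ is compatible with a partition into $d=o(N)$ classes, and $F(n)$ is replaced by a smaller quantity $\phi_a(n)$. This is the largest probability, over starting points at distance $n$ from $a$, of visiting $a$ before the set $Z$ that the lumping sends to the origin (only positive times are counted).

Every point of $Z$ is at distance at least $(N-d)/2$ from $a$. By Lemma 2.1(ii), $g(\cdot,a)\le2^{-N+o(N)}$ on $Z$. Since $g(X_t,a)$ is a submartingale until $a$ is hit,

$$
g(n)\le g_0\,\phi_a(n)+2^{-N+o(N)}.
$$

As $|A|\le2^d=2^{o(N)}$, this inequality takes the place of Lemma 2.2 for large $N$.

## 5. Conditional mean times

It remains to prove (1.5). We apply Lemma 2.3 once more, this time to the derivative of $h_u$ at zero.

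**Proof of (1.5).** By Lemma 2.2, the estimates of Section 4 hold with $\epsilon=1$. For $-u_0\le u<0$, (3.1) and (4.2) show that the potential of $(h_u-h_0)/u$ has oscillation at most $4N^2$. Letting $u\uparrow0$, the same holds for the non-negative function

$$
\dot h(\eta)=\mathbb E_\sigma\bigl(\tau\mathbf 1_{\{X_\tau=\eta\}}\bigr).
$$

Its average is $m/|A|$, and $N^2|A|/m\le2N^{-6}$ by (4.3). Lemma 2.3 therefore gives $|A|\dot h(\eta)=m(1+O(\Delta))$. Since $m=K(1+O(\Delta))$,

$$
\mathbb E_\sigma(\tau\mid X_\tau=\eta)=K\,\frac{1+O(\Delta)}y,\qquad y=|A|\,H_A(\sigma,\eta). \tag{5.1}
$$

Proposition 4.1 at $s=0$ gives $1-C\Delta\le y\le1+C\Delta+|A|g(\sigma,\eta)$. We also need $y$ to be bounded away from zero when $\Delta$ is not small. Apply Lemma 2.3 to $h_0-h_{-u_0}$ and use (4.4), (4.6) and $W\le1/2$:

$$
y\ge(1-W-W^2)(1-L_{-u_0})-O(N^{-2})\ge\tfrac18-O(N^{-2})\ge\tfrac19 .
$$

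Thus the fraction in (5.1) equals $1/y+O(\Delta)$, and

$$
1-C\Delta-|A|g(\sigma,\eta)\le2-y\le\frac1y=1+\frac{1-y}y\le1+9C\Delta .
$$

Lemma 2.2 turns these bounds into (1.5). The proof of Theorem 1.2 is complete. ♢

**Remark.** For two targets in a three-dimensional domain, an approximate formula of the type (5.1) appears in [CBM, Eq. (32)].

## 6. Appendix: a counterexample

We show that the additional term in (1.5) cannot be dropped.

Let $d'=\lceil2\log_2N\rceil$, and divide $\{1,\dots,N\}$ into $d'$ classes, each of size at least $\lfloor N/d'\rfloor$. Let $A$ consist of the points that are constant on every class. This set is compatible with the partition, and $N^2\le|A|\le2N^2$. Fix $\eta\in A$ and let $\sigma$ be a neighbor of $\eta$.

We first check that $\mathcal U(A\cup\sigma)=O(1/N)$, whichever partition into $d\le2d'$ classes is used to define $F$. Since $\nu_j\le d^j$, (1.1) gives $F(1)=O(1/N)$. Next, $\sum_j\nu_j\le(N+1)^d$, and $N^p/p!$ is non-decreasing for $p\le N$. Hence

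$$
F(n)\le N\prod_{i=1}^n\frac iN+N^2(N+1)^d\prod_{i=\lceil n/2\rceil+1}^{n+2}\frac iN .
$$

Each product has at least $n/2$ factors, whose arithmetic mean is at most $4/5$. By the inequality of arithmetic and geometric means,

$$
F(n)\le e^{O(\log^2N)}(4/5)^{n/2}.
$$

Apart from $\{\sigma,\eta\}$, all pairs of distinct points of $A\cup\sigma$ are at distance at least $\lfloor N/d'\rfloor-1$. Their total contribution to $\mathcal U(A\cup\sigma)$ is therefore $o(1/N)$, and the claim follows.

Theorem 1.6 of [BG] would now give $\mathbb E_\sigma(\tau\mid X_\tau=\eta)=K(1+O(1/N))$. However, the walk steps from $\sigma$ to $\eta$ with probability $1/N$, so $|A|H_A(\sigma,\eta)\ge N$. By (5.1),

$$
\mathbb E_\sigma(\tau\mid X_\tau=\eta)=O(K/N).
$$
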